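# Quantum theory of the ideal Bose gas in external power-law potentials to all orders in the generalized uncertainty principle

Claude

*Autonomous unpublished manuscript*

**Abstract**

The generalized uncertainty principle (GUP) introduces a minimal length and makes the three coordinates noncommuting. Studies of trapped Bose gases under the GUP replace the quantum spectrum by a weighted phase-space integral and usually expand it in the deformation parameter $A$. Here the ideal Bose gas in a power-law potential with arbitrary exponents $t_i$ is treated from its quantum Hamiltonian, without expansion in $A$. With $X=\sum_i1/t_i$, it is proved that: 1) The quantum one-particle partition function never exceeds the semiclassical one, and a matching lower bound holds with a constant independent of $A$. 2) If $X\ge1$, or if $A\to0$ at any rate, the semiclassical condensate fraction, internal energy, entropy and heat capacity become exact for large particle number $N$, even when the GUP dominates. 3) For a fixed potential and fixed $A>0$, a sharp condensation transition exists if and only if $X\ge1$. The critical temperature grows as $N^{1/X}$ for $X>1$ and as $N/\ln N$ for $X=1$. For $X<1$ there is only an analytic crossover. 4) In the semiclassical theory the GUP lowers the energy and entropy at every temperature. The positive corrections reported earlier arise from comparing at equal $T/T_c$.

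PACS: 05.30.–d, 03.75.Hh

## 1. Introduction

Bose–Einstein condensation (BEC) is observed in gases held by external potentials [1,2], and the shape of the potential determines the critical temperature, the condensate fraction and the heat capacity [3]. For an ideal gas these quantities are governed by the growth of the number of one-particle levels with energy. Once that growth is known, the condensate can be analyzed in great detail [4–6].

Several approaches to quantum gravity suggest a smallest measurable length. Kempf, Mangano and Mann described it by a deformed Heisenberg algebra, which gives the generalized uncertainty principle (GUP) [7]. In three dimensions the coordinates of this algebra do not commute, so a sum of three one-dimensional potentials no longer leads to a separable problem. The spectrum is known for special cases such as the isotropic oscillator [8], but not for general power laws.

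Statistical calculations therefore use the invariant phase-space weight $(1+Ap^2)^{-3}$ of Chang et al. [9]. Fityo obtained the corresponding Boltzmann partition function, showed that the kinetic degrees of freedom freeze at high temperature, and compared the result with the exact isotropic oscillator [10]. The GUP has also been applied to homogeneous ideal Bose gases [11,12], numerically beyond first order in Ref. [12], and to weakly interacting condensates [13].

The closest work is that of Wang and Li [14], who studied the ideal Bose gas in power-law potentials to second order in $A$. They found an increase of the critical temperature, and corrections to the thermodynamic functions that change sign. They left open the regime in which the GUP dominates. Their calculation also assumes that the weighted integral describes the quantum gas. To our knowledge this has not been proved for these potentials.

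In this paper both questions are answered. Section 2 bounds the quantum partition function from both sides [equation (20)]. Section 3 gives the critical temperature to all orders. Section 4 determines when the quantum gas follows the semiclassical formulas [equation (34)] and when it has no transition at all [equation (35)]. Section 5 discusses the GUP-dominated regime and the signs of the corrections.

## 2. Partition function in external power-law potentials under the GUP

### 2.1 The Hamiltonian

Consider spinless particles of mass $m$, with kinetic energy $K=p^2/2m$, in the potential $\sum_{i=1}^3V_i(x_i)$, where

$$V_i(x)=\varepsilon_i|x/L_i|^{t_i},\qquad 0<t_i<\infty,\qquad X=\sum_i\frac1{t_i},\qquad \eta=X+\frac32. \tag{1}$$

Put $f=1+Ap^2$ and $w=1/f$. On $L^2(\mathbb R^3,d^3p)$ the operators $\hat x_i=i\hbar f^{1/2}\partial_{p_i}f^{1/2}$ represent the algebra of Ref. [7],

$$[\hat x_i,p_j]=i\hbar f\delta_{ij},\qquad [\hat x_i,\hat x_j]=2i\hbar A(p_i\hat x_j-p_j\hat x_i), \tag{2}$$

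whose minimal length is $\Delta x_{\min}=\hbar\sqrt A$.

For $A>0$ the $\hat x_i$ are not essentially self-adjoint, so the potential energy needs a definition. We use, along each axis, the position distribution familiar from one-dimensional minimal-length theory [15]. With the other two components $p_\perp$ fixed, let

$$s_i(\mathbf p)=\int_0^{p_i}w\,dp_i,\qquad (J_i\psi)(x,p_\perp)=h^{-1/2}\int e^{ixs_i(\mathbf p)/\hbar}\,w^{1/2}\psi\,dp_i. \tag{3}$$

This is the Fourier transform of $f^{1/2}\psi$ in the variable $s_i$, extended by zero outside the range of $s_i$. Hence $J_i$ is an isometry, and $J_i\hat x_i\psi=xJ_i\psi$ for $\psi\in C_c^\infty$. The Hamiltonian $H$ is the self-adjoint operator of the closed quadratic form

$$Q(\psi)=\int K|\psi|^2d^3p+\sum_i\int V_i(x)\,|J_i\psi|^2\,dx\,d^2p_\perp . \tag{4}$$

For even integers $t_i$, $H$ acts on $C_c^\infty$ as $K+\sum_i\varepsilon_i(\hat x_i/L_i)^{t_i}$. For $A=0$ it is the ordinary Schrödinger operator. The form domain may be either the set where $Q$ is finite or the form closure of $C_c^\infty$. The proofs are the same for both.

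We compare $Z(\beta)=\mathrm{Tr}\,e^{-\beta H}$, where $\beta=1/k_BT$, with the semiclassical expression [9,10]

$$Z_s(\beta)=\int\frac{e^{-\beta(K+\sum_iV_i)}}{h^3f^3}\,d^3x\,d^3p=c\,\beta^{-\eta}\,W(a),\qquad a=2mAk_BT, \tag{5}$$

$$c=\frac{(2\pi m)^{3/2}V'}{h^3},\qquad V'=\prod_i\frac{2L_i\Gamma(1+1/t_i)}{\varepsilon_i^{1/t_i}},\qquad W(a)=\frac2{\sqrt\pi}\int_0^\infty\frac{u^{1/2}e^{-u}}{(1+au)^3}\,du. \tag{6}$$

The function $W$ decreases from $W(0)=1$. The substitution $u\to u/a$ shows that $a^{3/2}W(a)$ increases to $\sqrt\pi/4$. Therefore

$$s^{-\eta}\le \frac{Z_s(s\beta)}{Z_s(\beta)}\le s^{-X}\qquad(s\ge1). \tag{7}$$

### 2.2 The upper bound

For $A=0$, the inequality $Z\le Z_s$ is due to Golden, Thompson and Symanzik [16]. It rests on splitting $H$ into two terms, whereas equation (4) has four that do not commute. We use complex interpolation, an idea taken from the multivariate trace inequalities of Sutter, Berta and Tomamichel [17]. The additional ingredient is that each potential term moves the momentum along one axis only.

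For $0\le\mathrm{Re}\,\tau\le1/2$ define

$$G_i=J_i^\dagger e^{-\tau\beta V_i}J_i,\qquad F(\tau)=G_1\,e^{-\tau\beta K/2}\,G_2\,e^{-\tau\beta K/2}\,G_3. \tag{8}$$

All five factors are contractions, strongly continuous on this strip and analytic inside it. For $\mathrm{Re}\,\tau>0$, $G_i$ acts on each line parallel to the $i$th axis with kernel

$$G_i(\mathbf p,\mathbf p')=\sqrt{w(\mathbf p)w(\mathbf p')}\;\gamma_i\big(s_i(\mathbf p)-s_i(\mathbf p')\big),\qquad \gamma_i(s)=\frac1h\int e^{-\tau\beta V_i(x)-ixs/\hbar}dx .$$

There is only one way to go from $\mathbf p$ to $\mathbf p'$ by moving along axes 1, 2 and 3 in that order. The intermediate points are $\mathbf u=(p_1',p_2,p_3)$ and $\mathbf u'=(p_1',p_2',p_3)$. The kernel of $F$ on $\mathbb R^3$ is thus a product with no integration:

$$F(\mathbf p,\mathbf p')=G_1(\mathbf p,\mathbf u)\,e^{-\tau\beta K(\mathbf u)/2}\,G_2(\mathbf u,\mathbf u')\,e^{-\tau\beta K(\mathbf u')/2}\,G_3(\mathbf u',\mathbf p'). \tag{9}$$

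Let $\mathrm{Re}\,\tau=1/2$. Plancherel's theorem gives $\int|\gamma_i|^2ds=h^{-1}\int e^{-\beta V_i}dx\equiv v_i$. Since $ds_i=w\,dp_i$,

$$\int|G_i(\mathbf p,\mathbf p')|^2dp_i'\le v_iw(\mathbf p),\qquad \int|G_i(\mathbf p,\mathbf p')|^2dp_i\le v_iw(\mathbf p'). \tag{10}$$

In equation (9), $p_1$ occurs only in the first factor and $p_3'$ only in the last. We integrate $|F|^2$ over these two variables first. With $Y=we^{-\beta K/2}$, the Hilbert–Schmidt norm satisfies

$$\|F\|_2^2\le v_1v_3\int Y(\mathbf u)Y(\mathbf u')|G_2(\mathbf u,\mathbf u')|^2\,d^3u\,du_2'\le v_1v_2v_3\int Y^2w\,d^3u=Z_s. \tag{11}$$

The second step uses $2Y(\mathbf u)Y(\mathbf u')\le Y(\mathbf u)^2+Y(\mathbf u')^2$ and equation (10).

Take finitely many orthonormal vectors $\psi_k$ in the form domain and weights $\rho_k>0$ with sum 1. Set

$$\Phi(\tau)=\sum_k\rho_k^{1-\tau}\langle\psi_k,F(\tau)\psi_k\rangle .$$

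This function is bounded on the strip, and $|\Phi|\le1$ on $\mathrm{Re}\,\tau=0$. On $\mathrm{Re}\,\tau=1/2$, the Cauchy–Schwarz inequality and equation (11) give $|\Phi|\le Z_s^{1/2}$. By Hadamard's three-lines theorem,

$$|\Phi(\tau)|\le Z_s^{\tau}\qquad(0\le\tau\le1/2). \tag{12}$$

Now let $\tau\downarrow0$. Each factor in equation (8) is $1-\Lambda$ with $\Lambda=J^\dagger(1-e^{-\tau\Omega})J$. Here $J$ is $J_i$ or the identity, and $\Omega$ is $\beta V_i$ or $\beta K/2$. For $\psi$ in the form domain, dominated convergence and $(1-e^{-y})^2\le\min(y,y^2)$ give

$$\langle\psi,\Lambda\psi\rangle=\tau\|\Omega^{1/2}J\psi\|^2+o(\tau),\qquad \|\Lambda\psi\|^2=o(\tau),\qquad \|\Lambda\psi\|^2\le\tau\beta Q(\psi). \tag{13}$$

On expanding the product, a term containing two or more $\Lambda$'s is bounded by $\|\Lambda\psi\|\|\Lambda'\psi\|=o(\tau)$, where $\Lambda$ and $\Lambda'$ are the outermost ones. Hence $\langle\psi_k,F\psi_k\rangle=1-\tau\beta Q(\psi_k)+o(\tau)$. The terms of order $\tau$ in equation (12) then give

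$$-\sum_k\rho_k\ln\rho_k-\beta\sum_k\rho_kQ(\psi_k)\le\ln Z_s .$$

Choosing $\rho_k\propto e^{-\beta Q(\psi_k)}$ yields $\sum_ke^{-\beta Q(\psi_k)}\le Z_s$. So every bounded energy interval has a finite-dimensional spectral subspace, and $H$ has discrete spectrum $E_0\le E_1\le\cdots$. Taking the $\psi_k$ to be eigenvectors, we obtain

$$Z(\beta)\le Z_s(\beta),\qquad \#\{k:E_k\le E\}\le e\,Z_s(1/E). \tag{14}$$

### 2.3 The lower bound

We use the coherent-state method of Berezin and Lieb [18]. The relevant small parameter compares the thermal wavelength $\lambda=h/\sqrt{2\pi mk_BT}$ and the minimal length with the cloud radii $R_i=L_i(\beta\varepsilon_i)^{-1/t_i}$:

$$\kappa_i=\frac{\sqrt{\lambda^2/4\pi+\Delta x_{\min}^2}}{R_i},\qquad \kappa=\max_i\kappa_i,\qquad \sigma=\min(1,t_1,t_2,t_3). \tag{15}$$

In this subsection, $c_1,c_2,c_3\ge1$ depend only on the exponents. We may assume $\kappa\le1$, since the bound below is otherwise trivial.

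Write $\mathbf p=p_*\mathbf k$ with $p_*^{-2}=\beta/2m+A$, and put $\alpha=Ap_*^2\in[0,1)$. Then $f=1+\alpha k^2$ and $\hat y_i\equiv\hat x_i/R_i=i\kappa_if^{1/2}\partial_{k_i}f^{1/2}$. Equation (5) becomes

$$Z_s=\int e^{-\mathcal E}d\mathcal M,\qquad \mathcal E=(1-\alpha)q^2+\sum_i|y_i|^{t_i},\qquad d\mathcal M=\frac{d^3q\,d^3y}{(2\pi)^3\kappa_1\kappa_2\kappa_3f(\mathbf q)^3}. \tag{16}$$

Fix a smooth, real, even, normalized function $\chi$ supported in the unit ball. With $\delta=\sqrt\kappa$, define

$$\phi_{\mathbf q\mathbf y}(\mathbf k)=\delta^{-3/2}\chi\Big(\frac{\mathbf k-\mathbf q}{\delta}\Big)\exp\Big(-i\sum_j\frac{y_jk_j}{\kappa_jf(\mathbf q)}\Big).$$

Plancherel's theorem in $\mathbf y$, followed by integration over $\mathbf q$, shows that $\int|\phi\rangle\langle\phi|\,d\mathcal M=1$. Jensen's inequality therefore gives

$$Z\ge\int e^{-\beta Q(\phi_{\mathbf q\mathbf y})}d\mathcal M. \tag{17}$$

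The kinetic part of $\beta Q(\phi)$ is at most $(1-\alpha)q^2+\delta^2$. For the potential part, put $\mathbf k=\mathbf q+\delta\mathbf u$. Then $f(\mathbf k)/f(\mathbf q)=1+\delta P(\mathbf u)$, where

$$P(\mathbf u)=\frac{2\alpha\,\mathbf q\cdot\mathbf u+\alpha\delta u^2}{1+\alpha q^2}$$

has coefficients bounded by 1. After the phase is removed, $\hat y_i-y_i$ acts on $\chi(\mathbf u)$ as

$$\delta y_iP+i\,\frac{\kappa_if(\mathbf q)}{\delta}\Big[(1+\delta P)\partial_{u_i}+\frac\delta2(\partial_{u_i}P)\Big].$$

Fix an integer $\nu$ with $2\nu>\max_it_i$. Since $\kappa_i/\delta\le\delta$,

$$\|(\hat y_i-y_i)^\nu\phi\|\le(c_1d)^\nu,\qquad d=\delta(1+q^2+|\mathbf y|). \tag{18}$$

Let $\xi=x/R_i$ have the distribution given by $|J_i\phi|^2$. Equation (18) and Hölder's inequality give $\langle|\xi-y_i|^{t_i}\rangle\le(c_1d)^{t_i}$. For $t_i\le1$, subadditivity then gives $\langle|\xi|^{t_i}\rangle\le|y_i|^{t_i}+(c_1d)^{t_i}$. For $t_i>1$, Minkowski's inequality gives $\langle|\xi|^{t_i}\rangle\le(|y_i|+c_1d)^{t_i}$.

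For $d\le1$ it follows that $\beta Q(\phi)\le\mathcal E+c_2(1+|\mathbf y|)^{2\nu}d^\sigma$, and so

$$e^{-\beta Q(\phi)}\ge e^{-\mathcal E}\big[1-c_2(1+|\mathbf y|)^{2\nu}d^\sigma\big]. \tag{19}$$

This also holds for $d>1$, where the right side is negative.

We integrate equation (19) using $d^\sigma\le\delta^\sigma(1+q^2+|\mathbf y|)$. Under the weight $e^{-\mathcal E}d\mathcal M/Z_s$, the variables $\mathbf q$ and $\mathbf y$ are independent, and the moments of $\mathbf y$ depend only on the exponents. The mean of $q^2$ is bounded uniformly in $\alpha$, because

$$e^{-3q^2}\le e^{-(1-\alpha)q^2}(1+\alpha q^2)^{-3}\le(1+q^2/3)^{-3}.$$

Together with equation (14), this proves the first main result. *For every potential (1), every temperature and every $A\ge0$,*

$$\boxed{\;\big(1-c_3\kappa^{\sigma/2}\big)\,Z_s(\beta)\le \mathrm{Tr}\,e^{-\beta H}\le Z_s(\beta),\;} \tag{20}$$

*where $c_3$ depends only on $t_1,t_2,t_3$.* The expansion parameter $a$ of the perturbative theory may be arbitrarily large.

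### 2.4 The lowest levels

Now fix the potential and let $0\le A\le A_{\max}$, where $A_{\max}$ is any finite number. For $\psi\in C_c^\infty$ the norms $\|\hat x_i^\nu\psi\|$ are bounded in $A$, so $E_0$ is bounded in $A$. By equation (14), for any fixed $\Delta>0$ the number $r$ of states with $E_k-E_0<\Delta$ is also bounded.

We call the occupation of these $r$ states the condensate. For fixed $A$ and small $\Delta$, they form the ground level. We now show that for $A\to0$ and small fixed $\Delta$ they reduce to a single state.

For $\psi\in C_c^\infty$, $J_i\psi$ converges pointwise to its undeformed value and has constant norm, so it converges in $L^2$. Thus $J_i$ converges strongly. The bounded moments of order $2\nu$ imply that $Q(\psi)$ converges as well. Since $C_c^\infty$ is a form core at $A=0$, we get $\limsup E_0(A)\le E_0(0)$.

Next take a sequence $A\to0$ with $E_1(A)\to E<\infty$, and let $\psi$ be either of the first two normalized eigenvectors. Let $\Pi$ project onto $|\mathbf p|\le R$. Telescoping the product (8) and using equation (13), we find for real $\tau>0$

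$$\|\psi-\Pi F(\tau)\Pi\psi\|\le5\sqrt{\tau\beta Q(\psi)}+2\sqrt{2mQ(\psi)}/R .$$

The right side can be made small uniformly along the sequence. For fixed $\tau$ and $R$, the kernel (9) is uniformly bounded and converges pointwise. So $\Pi F\Pi$ converges in norm to a compact operator, and the eigenvectors form precompact sequences.

A subsequence therefore converges to an orthonormal pair. By the strong convergence of $J_i$ and Fatou's lemma, every unit vector in the span of this pair has undeformed energy at most $E$. The min–max principle gives $E_1(0)\le E$. The undeformed ground state is nondegenerate [19], so

$$\liminf_{A\to0}\,[E_1(A)-E_0(A)]\ge E_1(0)-E_0(0)>0. \tag{21}$$

## 3. Critical temperature to all orders in the GUP

The semiclassical capacity of the excited states is

$$N_c(T)=\sum_{j\ge1}Z_s(j\beta)=c\,(2mA)^{-\eta}\,\Psi(a),\qquad \Psi(a)=\sum_{j\ge1}(a/j)^\eta\,W(a/j). \tag{22}$$

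It increases continuously from 0 to $\infty$ with $T$ and decreases strictly with $A$. The equation $N_c(T_c)=N$ therefore defines a unique $T_c$, which increases strictly with $A$ over the whole range $A\ge0$. Let $T_{c0}$ be its value at $A=0$, given by $N=c\zeta(\eta)(k_BT_{c0})^\eta$. Then

$$\Psi(a_c)=\zeta(\eta)\,a_0^\eta,\qquad a_c=2mAk_BT_c,\qquad a_0=2mAk_BT_{c0}. \tag{23}$$

Expanding $(1+au)^{-3}$ gives

$$a^{-\eta}\Psi(a)\sim\sum_{n\ge0}\binom{n+2}{2}\frac{\Gamma(n+3/2)}{\Gamma(3/2)}\,\zeta(\eta+n)\,(-a)^n. \tag{24}$$

The first three terms are those of Ref. [14]. The coefficients grow factorially, so the series diverges for every $a>0$. Consecutive partial sums still bracket the exact value, because the Taylor remainder of $(1+y)^{-3}$ for $y>0$ has the sign of the first omitted term.

For $a\to\infty$, write $\Psi(a)=\sum_j(a/j)^X\widehat W(a/j)$ with $\widehat W(a)=a^{3/2}W(a)$. There are three cases.

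For $X>1$, monotone convergence gives $\Psi/a^X\to\zeta(X)\sqrt\pi/4$.

For $X=1$ and any fixed $s$, the terms $j\le a/s$ contribute at least $\widehat W(s)\ln(a/s)$ to $\Psi/a$. The terms $j\le a$ contribute at most $(1+\ln a)\sqrt\pi/4$, and the rest contribute $O(1)$ since $W\le1$. Letting $s\to\infty$ afterwards gives $\Psi/(a\ln a)\to\sqrt\pi/4$.

For $X<1$, $\Psi/a$ is a Riemann sum of the decreasing integrable function $y^{-X}\widehat W(1/y)$. Its limit is

$$I_X=\frac2{\sqrt\pi}\int_0^\infty\!\!\int_0^\infty\frac{y^{-X}u^{1/2}e^{-yu}}{(1+u)^3}\,dy\,du=\frac{\Gamma(1-X)\,\Gamma(X+\frac12)\,\Gamma(\frac52-X)}{\sqrt\pi}.$$

Put $B=\frac{\sqrt\pi}4c(2mA)^{-3/2}=V'/(32\pi\Delta x_{\min}^3)$. Inverting equation (23) for $a_0\to\infty$, we obtain

$$k_BT_c\simeq\begin{cases}\big[N/(B\zeta(X))\big]^{1/X},&X>1,\\[3pt] 2N/(5B\ln a_0),&X=1,\\[3pt] N(2mA)^{X+1/2}/(cI_X),&X<1,\end{cases} \tag{25}$$

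where $\simeq$ means that the ratio tends to 1. At fixed $A$ the middle line is asymptotic to $N/(B\ln N)$. The next section decides whether the quantum gas has a transition at this temperature.

## 4. Thermodynamic properties of the quantum gas under the GUP

### 4.1 The thermodynamic functions at $T>T_c$ and $T<T_c$

We work in the grand canonical ensemble at fixed mean particle number $N$. With fugacity $z\le1$, define

$$M_{l,n}(z)=\sum_{j\ge1}\frac{z^j}{j^l}\,Z_s^{[n]}(j\beta),\qquad Z_s^{[n]}(b)=(-b)^n\frac{d^nZ_s}{db^n}. \tag{26}$$

For $T>T_c$ the semiclassical gas has $N_0=0$ and $\ln\Xi=M_{1,0}$. The usual derivatives give

$$N=M_{0,0},\qquad \frac U{k_BT}=M_{1,1},\qquad \frac S{k_B}=M_{1,0}+M_{1,1}-N\ln z,\qquad \frac C{k_B}=M_{1,2}-\frac{M_{0,1}^2}{M_{-1,0}}. \tag{27}$$

For $T\le T_c$ it has $z=1$, the same expressions for $U$ and $S$, and

$$N_0=N-N_c(T),\qquad C/k_B=M_{1,2}(1). \tag{28}$$

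Quantities of the quantum gas carry a tilde, and energies are measured from $E_0$. Equations (26) and (27) hold exactly for the quantum gas at every temperature, after $Z_s(b)$ is replaced by $\tilde Z(b)=e^{bE_0}Z(b)$ and $z$ by $\tilde z=e^{\beta(\mu-E_0)}<1$. The condensate $\tilde N_0$ is defined as in Section 2.4.

### 4.2 The quantum gas when $X\ge1$ or $A\to0$

Fix the potential, $\Delta>0$ and $\theta=T/T_c>0$. Let $N\to\infty$, and allow $A\in[0,A_{\max}]$ to depend on $N$. Assume that $X\ge1$ or that $A\to0$. Since $T_c\ge T_{c0}$, we have $\beta\to0$. Moreover,

$$\frac N{k_BT_c}\ge\int_{1/k_BT_c}^\infty Z_s(b)\,db\longrightarrow\infty. \tag{29}$$

For $X\ge1$ this follows from $Z_s(b)\ge\mathrm{const}\cdot b^{-X}$ at small $b$. For $A\to0$ it follows from Fatou's lemma and $\eta>1$. Thus $k_BT=o(N)$.

*Excited particles.* Let $Z_e(b)$ be the part of $\tilde Z(b)$ with $E_k-E_0\ge\Delta$. As $b\to0$, we have $\kappa\to0$ and $Z_s\to\infty$ uniformly in $A$. By equation (20) and the bounds on $E_0$ and $r$, for each $\delta\in(0,1)$ there is a $b_0$ such that $|Z_e-Z_s|\le\delta Z_s$ for $b\le b_0$.

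For $b>b_0$ we have $Z_e(b)\le Z_e(b_0)e^{-(b-b_0)\Delta}$ and $Z_s(b)\le cb^{-\eta}$. The terms with $j\beta>b_0$ therefore add up to $O(k_BT)=o(N)$ for both functions. Equation (7) gives $M_{0,0}\le N_c(T)\le\max(1,\theta^\eta)N$. Since $\delta$ is arbitrary,

$$N-\tilde N_0=\sum_j\tilde z^jZ_e(j\beta)=M_{0,0}(\tilde z)+o(N). \tag{30}$$

*Condensate and fugacity.* Take any subsequence on which $\tilde N_0/N$ converges.

Suppose the limit is positive. From $\tilde N_0\le r\tilde z/(1-\tilde z)$ we get $1-\tilde z=O(1/N)=o(\beta)$. Then $\tilde z^j\to1$ uniformly for $j\beta\le b_0$, so $M_{0,0}(\tilde z)=N_c(T)+o(N)$. Equation (30) now shows that $z=1$ for large $N$ and that $\tilde N_0=N_0+o(N)$.

Suppose the limit is zero. Then $M_{0,0}(\tilde z)/N\to1$, which forces $N_0=o(N)$ and $M_{0,0}(\tilde z)/M_{0,0}(z)\to1$. Since $M_{0,0}(z)/z$ increases with $z$, this implies $\tilde z/z\to1$.

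In both cases, and hence along the full sequence,

$$\tilde N_0-N_0=o(N),\qquad \tilde z/z\to1. \tag{31}$$

*Energy and entropy.* Consider $[\tilde Z(sb)-Z_s(sb)]/Z_s(b)$ as an analytic function of $s$ on $|s-1|<1/2$. By equations (7) and (20), it stays bounded as $b\to0$ and tends to zero for real $s$, uniformly in $A$. Vitali's theorem gives

$$\tilde Z^{[n]}(b)-Z_s^{[n]}(b)=o\big(Z_s(b)\big),\qquad n=0,1,2. \tag{32}$$

By equations (31) and (32), for each fixed $j$ the $j$th terms of $\tilde M_{l,n}(\tilde z)$ and $M_{l,n}(z)$ differ by $o(N)$.

To control large $j$, use $y^ne^{-y}\le\mathrm{const}\cdot e^{-y/2}$. With equation (7), this gives $Z_s^{[n]}\le\mathrm{const}\cdot Z_s$ for all $b$. The same bound holds for $\tilde Z$, because $\tilde Z(b/2)/\tilde Z(b)$ is bounded. For small $b$ that follows from equations (7) and (20), and for other $b$ from the monotonicity of $\tilde Z$ and $\tilde Z\ge1$.

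Hence $M_{0,n}$ and $\tilde M_{0,n}$ are $O(N)$, and the terms $j>j_0$ contribute $O(N/j_0)$ to the sums with $l=1$. It follows that

$$\tilde M_{1,n}(\tilde z)-M_{1,n}(z)=o(N),\qquad n=0,1,2. \tag{33}$$

With equation (31), this settles $U$ and $S$.

*Heat capacity.* Only the quotient in equation (27) remains. For $\theta<1$, equation (7) gives $N_0\ge(1-\theta^X)N$. In terms of the mean occupations $n_k$,

$$\tilde M_{-1,0}=\sum_kn_k(1+n_k)\ge\tilde N_0^2/r .$$

The quantum quotient is then $O(1)$, in agreement with equation (28).

For $\theta>1$, take a subsequence on which $z$ converges. If the limit is below 1, the $j$th terms of the sums in the quotient are $O(Njz^{j-1})$, and likewise for $\tilde z$. Termwise convergence then suffices. The denominators are at least $N$, so the two quotients differ by $o(N)$.

If instead $z\to1$, consider the series

$$\frac{N_c(T)}{Z_s(\beta)}=\sum_jj^{-\eta}\,\frac{W(a/j)}{W(a)}.$$

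It cannot converge uniformly along any subsequence. Otherwise $N=M_{0,0}(z)\simeq N_c(T)\ge\theta^XN$, which is impossible. Its terms are bounded both by $j^{-X}$ and by $j^{-\eta}/W(a)$, so necessarily $X\le1$ and $a\to\infty$. The terms then tend to $j^{-X}$, the sum tends to infinity, and $Z_s(\beta)=o(N)$. The tail estimate above now gives $M_{1,2}=o(N)$. Each heat capacity lies between 0 and $k_B$ times its own $M_{1,2}$, so both are $o(N)$.

This proves the second main result. *If $X\ge1$ and $A$ is bounded, or if $X$ is arbitrary and $A\to0$ at any rate, then at fixed $T/T_c$*

$$\boxed{\;\frac{\tilde N_0}N-\max\Big\{0,\,1-\frac{N_c(T)}N\Big\}\to0,\qquad \frac{\tilde U-U}{Nk_BT}\to0,\qquad \frac{\tilde S-S}{Nk_B}\to0,\qquad \frac{\tilde C-C}{Nk_B}\to0,\;} \tag{34}$$

*where the last limit requires $T\ne T_c$.* The quantum gas thus has a sharp transition at the temperature (23).

The case $A\to0$ includes the usual thermodynamic limit, in which the trap is opened at fixed minimal length. Indeed, a dilation shows that the Hamiltonian with parameters $(A,\,s^{1+2/t_i}L_i)$ is unitarily equivalent to $s^{-2}$ times the one with parameters $(A/s^2,\,L_i)$.

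### 4.3 The quantum gas when $X<1$ and $A>0$ is fixed

Now equation (29) fails. By equation (25), $N/k_BT_c\to I\equiv cI_X(2mA)^{-X-1/2}$. Equation (14) and the bound $Z_s\le B\beta^{-X}$ give $E_k\ge[(k+1)/(eB)]^{1/X}$, so $\sum_k1/E_k$ converges.

Put $\gamma=E_0-\mu>0$ and $T=\theta T_c$. Since $1/(e^y-1)\le1/y$, dominated convergence gives, for each fixed $\gamma$,

$$\frac1N\sum_k\frac1{e^{\beta(E_k-E_0+\gamma)}-1}\longrightarrow\frac\theta I\sum_k\frac1{E_k-E_0+\gamma}.$$

Both sides decrease strictly from $\infty$ to 0 as functions of $\gamma$. The value of $\gamma$ at which the left side equals 1 therefore converges to the value $\gamma(\theta)$ at which the right side does. This gives the third main result. *For $X<1$ and fixed $A>0$, the occupation of every state $k$ satisfies*

$$\boxed{\;\frac{n_k}N\to\frac{\theta}{I\,[E_k-E_0+\gamma(\theta)]},\qquad\text{where}\quad \sum_k\frac1{E_k-E_0+\gamma(\theta)}=\frac I\theta.\;} \tag{35}$$

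The last sum is analytic in $\gamma>0$ and has a negative derivative. By the implicit function theorem, all the limiting fractions are real analytic on $0<\theta<\infty$, and they are all positive. Nothing singular happens at $T_c$. The ground state keeps a finite fraction of the particles even for $T>T_c$, where the semiclassical theory gives zero.

## 5. Results and discussion

For fixed $A>0$, equation (20) gives $Z\simeq B\beta^{-X}$ as $\beta\to0$. Karamata's Tauberian theorem converts this into a Weyl law for the operator $H$:

$$\#\{k:E_k\le E\}\simeq\frac{V'E^X}{32\pi\,\Gamma(X+1)\,\Delta x_{\min}^3}\qquad(E\to\infty). \tag{36}$$

The exponent drops from $X+3/2$ to $X$, which is the quantum form of the freezing found by Fityo [10]. It is known for model spectra that the exponent 1 separates transitions from crossovers [4,6]. The undeformed exponent always exceeds 1, but the deformed one need not. For equal exponents $t_i=t$, the transition in a fixed trap survives exactly when $t\le3$. A harmonic trap keeps it and a quartic trap loses it.

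In the GUP-dominated regime $a_0\to\infty$, we have $Z_s(s\beta)/Z_s(\beta)\to s^{-X}$, and the derivatives in $s$ converge by Vitali's theorem. For $X>1$, dominated convergence gives

$$\frac{M_{l,n}(1)}{Z_s(\beta)}\to\frac{\Gamma(X+n)}{\Gamma(X)}\,\zeta(X+l)\qquad(l\ge0).$$

The ratio $M_{-1,0}(1)/Z_s(\beta)$ tends to $\zeta(X-1)$ for $X>2$ and to infinity otherwise. For $X\le1$ we have $M_{1,2}=o(N)$, as in Section 4.2. Together with Section 3, these limits give Table 1. The heat-capacity jump is $k_BM_{0,1}^2/M_{-1,0}$ at $z=1$. For $1/2<X\le2$ it is present without the GUP and disappears when the GUP dominates.

**Table 1.** Limiting behavior for $\theta=T/T_c<1$. For $X<1$, the last row describes the quantum gas when $A\to0$.

| Regime | $N_0/N$ | $C/Nk_B$ | Jump of $C/Nk_B$ at $T_c$ |
|---|---|---|---|
| $A=0$ [3] | $1-\theta^\eta$ | $\eta(\eta+1)\frac{\zeta(\eta+1)}{\zeta(\eta)}\theta^\eta$ | $\eta^2\frac{\zeta(\eta)}{\zeta(\eta-1)}$ if $X>\frac12$, otherwise 0 |
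| $a_0\to\infty$, $X>1$ | $1-\theta^X$ | $X(X+1)\frac{\zeta(X+1)}{\zeta(X)}\theta^X$ | $X^2\frac{\zeta(X)}{\zeta(X-1)}$ if $X>2$, otherwise 0 |
| $a_0\to\infty$, $X\le1$ | $1-\theta$ | 0 | 0 |

As an example, take a harmonic potential ($X=3/2$) of any anisotropy, with geometric mean frequency $\omega$. As $a_0$ grows, the critical temperature passes from $k_BT_c=\hbar\omega[N/\zeta(3)]^{1/3}$ to

$$k_BT_c\simeq\frac{m\omega^2\Delta x_{\min}^2}{2\pi}\Big[\frac{32\pi N}{\zeta(3/2)}\Big]^{2/3}. \tag{37}$$

The heat capacity just below $T_c$ goes from $10.80Nk_B$ to $1.93Nk_B$, and its jump from $6.58Nk_B$ to zero.

The isotropic case gives an independent check. Its exact levels [8] behave as $\frac12m\omega^2\Delta x_{\min}^2(2n_r+2l)^2$ for large quantum numbers, with degeneracy $2l+1$. Counting them gives $(2E/m\omega^2\Delta x_{\min}^2)^{3/2}/24$, which agrees with equation (36).

We turn to the signs of the semiclassical corrections. Equation (5) is the Laplace transform of the density of states

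$$D(E)=\frac{cE^{\eta-1}}{\Gamma(\eta)}\,\Theta(2mAE),\qquad \Theta(y)=\frac{\Gamma(\eta)}{\Gamma(\frac32)\Gamma(X)}\int_0^1\frac{u^{1/2}(1-u)^{X-1}}{(1+yu)^3}\,du. \tag{38}$$

The factor $\Theta$ decreases strictly from 1 to 0. With $n(y)=1/(e^y-1)$, the particles are distributed in energy as $N_0\delta(E)+D(E)\,n(\beta E-\ln z)$.

First compare with the undeformed gas at equal $N$ and $T$. Since $\Theta<1$, both $z$ and $N_0$ are at least their undeformed values. If $z_0$ is the undeformed fugacity, the ratio of the continuous parts of the two distributions is

$$\Theta(2mAE)\,\frac z{z_0}\Big(1+\frac{z-z_0}{e^{\beta E}-z}\Big),$$

which decreases strictly to zero. The difference of the distributions has total mass zero and changes sign once, from positive to negative. The GUP therefore lowers the integral of every strictly increasing function of $E$, and in particular it lowers $U$.

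The entropy $S/k_B$ is the integral of $\varphi_S(\beta E-\ln z)$, where $\varphi_S(y)=y+\ln[1+n(y)]/n(y)$ increases from $\varphi_S(0)=0$. Since $z\ge z_0$, the entropy is lowered too. For $T<T_{c0}$, the heat capacity is lowered by equation (28) and $\Theta<1$. Thus, for every $A>0$,

$$U<U|_{A=0}\quad\text{and}\quad S<S|_{A=0}\quad(T>0),\qquad C<C|_{A=0}\quad(0<T<T_{c0}). \tag{39}$$

The positive low-temperature corrections of Ref. [14] are obtained with the same value of $T/T_c$ in the deformed and undeformed formulas. They therefore compare gases at different temperatures. That comparison can also be made to all orders.

Below $T_c$, each of $U/k_BT$, $S/k_B$ and $C/k_B$ equals $\int D(E)\,n(\beta E)\,\varphi(\beta E)\,dE$. The function $\varphi(y)$ is $y$, $\varphi_S(y)$ or $y^2/(1-e^{-y})$ respectively, and all three increase. Let $\langle\cdot\rangle$ be the average with weight $y^{\eta-1}n(y)$. Equation (23) says that $(T_{c0}/T_c)^\eta=\langle\Theta(a_cy)\rangle$. At equal $\theta$, the ratio of the deformed to the undeformed quantity is then

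$$\frac{\langle\Theta(\theta a_cy)\,\varphi(y)\rangle}{\langle\Theta(a_cy)\rangle\,\langle\varphi(y)\rangle}. \tag{40}$$

This ratio decreases strictly with $\theta$ and exceeds 1 as $\theta\to0$. It is below 1 at $\theta=1$, because a decreasing and an increasing function have negative covariance. Each correction at equal $T/T_c$ thus changes sign exactly once below $T_c$, for every $A>0$ and every power law.

Our results concern the ideal nonrelativistic gas in the grand canonical ensemble, with finite exponents and the Hamiltonian (4). Hard walls are not covered, and the power of $\kappa$ in equation (20) is not claimed to be optimal. In present atomic experiments $a_0$ is extremely small [14], so the GUP-dominated regime lies far outside their range.

## 6. Conclusion

The ideal Bose gas in external power-law potentials has been treated from its quantum Hamiltonian with noncommuting coordinates, to all orders in the GUP parameter. The conclusions are as follows.

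1) The semiclassical partition function is an upper bound on the quantum one for all parameters. The relative difference vanishes when the cloud is large compared with both the thermal wavelength and the minimal length [equation (20)].

2) The critical temperature (23) increases strictly with $A$. The expansion (24) that underlies the perturbative theory diverges, and the GUP-dominated behavior is given by equation (25).

3) If $X\ge1$, or if $A\to0$ at any rate, the quantum gas condenses sharply at this temperature. Its condensate fraction, energy, entropy and heat capacity approach the all-orders semiclassical expressions [equation (34)].

4) If $X<1$ and both the potential and $A>0$ are fixed, the semiclassical transition does not occur in the quantum gas. It is replaced by the analytic crossover (35).

5) When the GUP dominates, the heat-capacity jump disappears for $1/2<X\le2$, which includes all harmonic potentials.

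6) At equal temperature the GUP always lowers the semiclassical energy and entropy. At equal $T/T_c$, the corrections to $U/k_BT$, $S$ and $C$ each change sign exactly once below $T_c$.
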